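\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ab}{\mathrm{Ab}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Rn}{\mathcal{R}_n}
\numberwithin{equation}{section}
\title[Stabilized fundamental groups and linking numbers]{Stabilized
fundamental groups of branch curve complements and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the structure theorem of Auroux, Donaldson,
Katzarkov and Yotov for stabilized fundamental groups of branch curve
complements, and of their computation for double covers of
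$\CP^1\times\CP^1$. No degeneration or braid monodromy calculation is
needed. The same argument determines these groups for high degree generic
projections of all simply connected projective surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact symplectic $4$-manifold carrying a line bundle
$\mathcal{L}$ with $c_1(\mathcal{L})=\frac{1}{2\pi}[\omega]$. By the work of
Auroux and Katzarkov \cite{A,AK}, for large $k$ suitable sections of
$\mathcal{L}^{\otimes k}$ define a branched covering $f_k:X\to\CP^2$, whose
branch curve $D_k$ is canonical up to isotopy and the creation or
cancellation of pairs of nodes. Auroux, Donaldson, Katzarkov and Yotov
\cite{ADKY} considered the quotient $G_k$ of $\pi_1(\C^2-D_k)$ in which
meridians whose monodromies are disjoint transpositions are made to commute.
The relation added by a new pair of nodes already holds in $G_k$, so this
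{\em stabilized group} is a symplectic invariant. The real problem is to
determine its structure, or that of the {\em reduced subgroup} $G_k^0$ of
loops with trivial monodromy and zero linking number with $D_k$.

We drop the index $k$. Let $n$ be the degree of the covering, $R\subset X$ its
ramification curve, and $L\subset X$ the preimage of the line at infinity, so
that $[R]=K_X+3[L]$. Put
$$\Lambda=\{(\alpha\cdot L,\alpha\cdot R),\ \alpha\in H_2(X,\Z)\}\subset\Z^2,
\qquad \Rn=\{(m_i)\in\Z^n,\ \textstyle\sum m_i=0\}.$$
The purpose of this paper is to give simpler proofs of the two main results
of \cite{ADKY} about $G^0$.

\begin{theorem}[{\cite[Theorem 1.5]{ADKY}}]\label{t:surj}
If $X$ is simply connected, there is a natural surjective homomorphism
$\phi:\Ab G^0\to(\Z^2/\Lambda)\otimes\Rn\simeq(\Z^2/\Lambda)^{n-1}$. It is
equivariant with respect to conjugation in $G$ and the action of $S_n$ on
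$\Rn$.
\end{theorem}

The second result involves {\em property $(*)$}, which says that $G$ is in a
natural way a quotient of a certain group $\tilde{B}_n^{(2)}$ built from the
braid group (Definition~\ref{d:star}).

\begin{theorem}[{\cite[Theorem 4.6]{ADKY}}]\label{t:double}
Let $a,b\ge1$ and $p,q\ge2$, and let $X_{a,b}\to\CP^1\times\CP^1$ be the
double cover branched along a smooth curve of bidegree $(2a,2b)$. Consider a
generic approximately holomorphic perturbation of a map $X_{a,b}\to\CP^2$
defined by the pullback of $O(p,q)$; its degree is $n=4pq$. Then $G$ has
property $(*)$, and
$$\Ab G^0\simeq\big(\Z^2/\langle(p,a-2),(q,b-2)\rangle\big)^{n-1}.$$
The group $[G^0,G^0]$ is $\Z_2\oplus\Z_2$ if $a,b,p,q$ are all even. It is
trivial if one of $a,b$ is odd and one of $a+p,b+q$ is odd. Otherwise it is
$\Z_2$.
\end{theorem}

In \cite{ADKY}, the surjectivity in Theorem \ref{t:surj} is deduced from the
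connectedness of Hurwitz spaces. In \S 2 we replace this by a short cocycle
argument. The original proof of Theorem \ref{t:double} degenerates the surface to a
union of planes and works out the braid monodromy at each type of vertex. It
relies on Moishezon's computation for $\CP^1\times\CP^1$ and on his structure
theory of the group $\tilde{B}_n$ \cite{M}. We use none of these, and
prove instead the following statement in \S\S 3--4. A class is called
{\em even} if it pairs evenly with all of $H_2(X,\Z)$.

\begin{theorem}\label{t:main}
Let $f:X\to\CP^2$ be a generic covering of degree $n\ge4$, with $X$ simply
connected. Assume that $R$ and $L$ are connected and that $\pi_1(X-R-L)$ is
abelian. Then $G$ has property $(*)$, the map $\phi$ is an isomorphism, and
$[G^0,G^0]\simeq(\Z_2)^r$, where $r\in\{0,1,2\}$ counts the even classes in
the list $K_X$, $K_X+[L]$.
\end{theorem}

The idea is that a meridian of $D$ is determined in $G$ by the two sheets
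that it exchanges and by one element of $\Z^2/\Lambda$. Since all relations in
$G$ are conjugation relations between meridians, this gives a presentation of
$G$ which can be analyzed by hand.

The hypothesis on $\pi_1(X-R-L)$ concerns two smooth transverse curves in $X$
rather than a cuspidal curve in the plane, and in the cases of interest it
follows from a classical theorem of Nori \cite{N}. In this way we obtain
Conjectures 1.6 and 5.8 of \cite{ADKY} for projective surfaces (\S 5), and
Theorem \ref{t:double} (\S 6). Like the two theorems above, our results concern
the stabilized group only. They do not say when the stabilization is trivial,
as Theorems 4.1, 4.2 and 4.5 of \cite{ADKY} do in special cases.

The map $\phi$ is the one constructed in \cite[\S 5]{ADKY}, and its extension
to $G$ in \S 2 is an instance of the classical monomial representation. The
closest earlier work on the method is that of Rowen, Teicher and Vishne
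\cite{RTV} and of Liedtke \cite{L}. They compare with wreath products certain
quotients in which the generators are involutions and braid relations are
imposed as well; Liedtke applies this to Galois closures of arbitrary generic
projections. Groups presented by conjugation relations were studied by Joyce
\cite{J} and Kulikov \cite{K}. The use of a spare index in Lemma \ref{l:key}
is familiar from the centrality of $K_2$ and from coordinatization theorems in
geometry. The calculations in \S 4 are modelled on those for Steinberg symbols
\cite[\S 9]{Mi} and on the usual lifting of signed permutations to a Clifford
algebra.

\section{Stabilized groups and linking numbers}

By a {\em generic covering} we mean a map $f:X\to\CP^2$ of the kind
considered in \cite{AK,ADKY}, with $X$ connected. The ramification curve $R$
is smooth, and exactly two sheets come together over a smooth point of the
branch curve $D=f(R)$. The singularities of $D$ are cusps and nodes of either
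orientation, and $D$ is braided with respect to a linear projection. The line at
infinity is chosen generically.

Fix a base point in $\C^2-D$, with preimages $p_1,\dots,p_n$. Loops are
composed from left to right, and the lift of a loop $g$ starting at $p_i$ ends
at $p_{ig}$. This defines the monodromy $\theta:\pi_1(\C^2-D)\to S_n$. We
write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$.

The positively oriented meridians of $D$ are called {\em geometric
generators}. They generate $\pi_1(\C^2-D)$, and $\theta$ sends them to
transpositions. The image of $\theta$ is transitive, so it is all of $S_n$.
The linking number with $D$ is a homomorphism $\delta$ to $\Z$ which equals $1$
on geometric generators.

\begin{definition}[\cite{ADKY}]
The group $G$ is the quotient of $\pi_1(\C^2-D)$ by the commutators of all
pairs of geometric generators that $\theta$ sends to disjoint transpositions.
The group $G^0$ is the kernel of $(\theta,\delta):G\to S_n\times\Z$.
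\end{definition}

Let $\Gamma\subset G$ be the set of images of geometric generators, and let
$\Gamma_{ij}=\Gamma_{ji}$ be the subset lying over the transposition $(ij)$.
These subsets are non-empty since $\theta$ is onto.

From now on $X$ is simply connected. Put $Y=X-R-L$ and $A=\Z^2/\Lambda$. A loop
in $Y$ bounds a $2$-chain $S$ in $X$, and the class of $(S\cdot L,S\cdot R)$ in
$A$ does not depend on $S$. This defines a homomorphism
$\mathrm{lk}:H_1(Y,\Z)\to A$. It sends meridians of $L$ and $R$ to
$\nu=(1,0)$ and $\mu=(0,1)$ respectively, so it is onto.

Choose paths in $Y$ from $p_1$ to each $p_i$. Given a loop $g$ in $\C^2-D$, use
these paths to close up the lift of $g$ starting at $p_i$, and let
$\psi_i(g)\in A$ be the value of $\mathrm{lk}$ on the resulting loop. Then
\begin{equation}\label{e:cocycle}
\psi_i(gh)=\psi_i(g)+\psi_{ig}(h).
\end{equation}
In other words, $\Psi=(\theta;\psi_1,\dots,\psi_n)$ is a homomorphism to the
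wreath product $W=A\wr S_n$. We use the letters $\theta,\psi_i$ also for the
coordinates on $W$.

For $i\ne j$ and $u\in A$, let $\tau_{ij}(u)\in W$ be the element with
$\theta=(ij)$, $\psi_i=u$, $\psi_j=\mu-u$, and all other coordinates zero. For
$g\in W$ we have
\begin{equation}\label{e:conj}
\tau_{ij}(u)=\tau_{ji}(\mu-u),\qquad
\tau_{ij}(u)^g=\tau_{ig,jg}\big(u-\psi_i(g)+\psi_j(g)\big).
\end{equation}

\begin{lemma}\label{l:psi}
The homomorphism $\Psi$ factors through $G$, and sends each
$\gamma\in\Gamma_{ij}$ to $\tau_{ij}(\psi_i(\gamma))$. Moreover $\psi_1$ maps
the stabilizer of the index $1$ in $G$ onto $A$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a meridian with monodromy $(ij)$. For $k\ne i,j$, its lift at
$p_k$ is contractible in $Y$. The lift of $\gamma^2$ at $p_i$ is a meridian of
$R$, so $\psi_i(\gamma)+\psi_j(\gamma)=\mu$. Thus $\Psi(\gamma)$ has the stated
form. Elements $\tau_{ij}(u)$ and $\tau_{kl}(v)$ with disjoint indices commute,
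so $\Psi$ factors through $G$. Finally, a loop in $Y$ based at $p_1$ can be
pushed off $f^{-1}(D)$, and is then the lift of its projection. Since
$\mathrm{lk}$ is onto, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:surj}]
The argument applies to any generic covering of degree $n\ge3$, and so to
$f_k$ for large $k$. The sum $\sum\psi_i:G\to A$ is a homomorphism equal to
$\mu$ on $\Gamma$, hence it is $g\mapsto\delta(g)\mu$. So
$\phi=(\psi_1,\dots,\psi_n)$ is a homomorphism from $G^0$ to
$A\otimes\Rn\subset A^n$, and it factors through $\Ab G^0$. It does not depend on
the auxiliary paths, because elements of $G^0$ lift to closed loops. By
\eqref{e:cocycle}, $\psi_{ig}(h^g)=\psi_i(h)$ for $h\in G^0$ and $g\in G$,
which is the equivariance.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let $B\subset A$ be
the subgroup of those $u$ for which $u(e_i-e_j)$ lies in the image of $\phi$. By
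equivariance $B$ does not depend on $i\neq j$. We must show that $B=A$.

If $\gamma,\gamma'\in\Gamma_{ij}$, then
$\phi(\gamma'\gamma^{-1})=(\psi_i(\gamma')-\psi_i(\gamma))(e_i-e_j)$. Hence the
class $s_{ij}\in A/B$ of $\psi_i(\gamma)$ is the same for all
$\gamma\in\Gamma_{ij}$. Let $i,j,k$ be distinct, and conjugate an element of
$\Gamma_{ij}$ by an element of $\Gamma_{jk}$ and by its inverse. Both results
lie in $\Gamma_{ik}$, and \eqref{e:conj} gives
$$s_{ik}=s_{ij}+s_{jk},\qquad s_{ik}=s_{ij}-s_{kj}.$$
It follows that $s_{ij}=s_j-s_i$ for all $i\ne j$, where $s_1=0$ and
$s_j=s_{1j}$ for $j>1$. The identity $\psi_i(g)=s_{ig}-s_i$ in $A/B$ therefore
holds for $g\in\Gamma$, and by \eqref{e:cocycle} for all $g\in G$. So $\psi_1$
maps the stabilizer of $1$ into $B$, and $B=A$ by Lemma \ref{l:psi}.
\end{proof}

\section{Geometric generators and their relations}

We recall the Zariski--Van Kampen theorem (\cite{VK}; see \cite[\S 2]{ADKY}
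for braided curves). The group $\pi_1(\C^2-D)$ has a presentation whose
generators $g_1,\dots,g_d$ are geometric generators, and whose relations have
one of the forms $\gamma_1=\gamma_2$, $\gamma_1\gamma_2=\gamma_2\gamma_1$, or
$\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2$, with $\gamma_1,\gamma_2$
conjugates of the $g_i$. Only this general shape will be used.

\begin{lemma}\label{l:extend}
Let $\rho$ be a map from $\Gamma$ to a group such that
$\rho(\gamma^\beta)=\rho(\gamma)^{\rho(\beta)}$ for all
$\gamma,\beta\in\Gamma$. Then $\rho$ extends to a homomorphism on $G$.
\end{lemma}

\begin{proof}
Define $\tilde\rho$ on the free group by $\tilde\rho(g_i)=\rho(g_i)$. By
induction on the length of a word $w$, the element $\tilde\rho(g_i^w)$ is the
value of $\rho$ on the image of $g_i^w$ in $\Gamma$. Every defining relation of
$G$, including those added by stabilization, equates two such conjugates: it
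reads $\gamma_1=\gamma_2$, $\gamma_1^{\gamma_2}=\gamma_1$, or
$\gamma_1^{\gamma_2\gamma_1}=\gamma_2$. So $\tilde\rho$ respects all of them.
\end{proof}

Let $N_i\subset G$ be the subgroup generated by the elements of $\Gamma$ that
fix the index $i$. The next lemma is the key point. It says that, as far as
conjugation is concerned, the two ends of a geometric generator can be moved
independently.

\begin{lemma}\label{l:key}
If $n\ge4$, every element of $N_1\cap N_2$ commutes with every element of
$\Gamma_{12}$.
\end{lemma}

\begin{proof}
Choose $x_i\in\Gamma_{i,i+1}$ for $1\le i<n$, and for $k<l$ put
$y_{kl}=x_k^{\,x_{k+1}\cdots x_{l-1}}\in\Gamma_{kl}$. If $k<l<m$, the word
$w=x_{l+1}\cdots x_{m-1}$ commutes with $y_{kl}$, and $y_{lm}=w^{-1}x_lw$.
Hence $y_{kl}^{\,y_{lm}}=y_{kl}^{\,x_lw}=y_{km}$, that is,
$y_{kl}y_{lm}=y_{lm}y_{km}$.

Fix $j$. For $k<l$ different from $j$, conjugation by $y_{kl}$ is a bijection
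$\Gamma_{kj}\to\Gamma_{lj}$. These bijections are compatible: if $k<l<m$ differ
from $j$ and $\gamma\in\Gamma_{kj}$, then $y_{lm}$ commutes with $\gamma$, so
$$\gamma^{\,y_{kl}y_{lm}}=\gamma^{\,y_{lm}y_{km}}=\gamma^{\,y_{km}}.$$
We use them to identify all the sets $\Gamma_{kj}$, $k\ne j$, with a single set
$\Omega_j$. Let $\Omega$ be the disjoint union of $\Omega_1,\dots,\Omega_n$.

For $\beta\in\Gamma_{ij}$ define a permutation $\rho(\beta)$ of $\Omega$ as
follows. It is the identity on $\Omega_h$ for $h\ne i,j$. It exchanges
$\Omega_i=\Gamma_{ki}$ and $\Omega_j=\Gamma_{kj}$ by $\gamma\mapsto\gamma^\beta$,
where $k$ is any index other than $i,j$. The choice of $k$ does not matter,
because $\beta$ commutes with $y_{kl}$ when $k,l\notin\{i,j\}$. Since $\beta$
also commutes with $\Gamma_{kh}$ for $k,h\notin\{i,j\}$, we have:
\begin{itemize}
\item[$(\dagger)$] if $\beta$ fixes $k$, then $\rho(\beta)$ is the identity on
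$\Omega_k$, and acts on $\Omega-\Omega_k=\bigsqcup_{h\ne k}\Gamma_{kh}$ as
conjugation by $\beta$.
\end{itemize}

We check that $\rho(\gamma^\beta)=\rho(\gamma)^{\rho(\beta)}$ for
$\gamma,\beta\in\Gamma$. If $\theta(\gamma)$ and $\theta(\beta)$ are disjoint,
then $\gamma^\beta=\gamma$, and $\rho(\gamma)$ and $\rho(\beta)$ have disjoint
supports. Otherwise $\gamma$, $\beta$ and $\gamma^\beta$ together move at most
three indices. They then fix a common index $k$, and the identity follows from
$(\dagger)$. By Lemma \ref{l:extend}, $\rho$ extends to a right action of $G$ on
$\Omega$.

Now let $g\in N_1\cap N_2$, and view $\gamma\in\Gamma_{12}$ as a point of
$\Omega_2$. By $(\dagger)$ with $k=1$, the element $g$ sends this point to
$\gamma^g$. By $(\dagger)$ with $k=2$, it fixes this point. So
$\gamma^g=\gamma$.
\end{proof}

\begin{lemma}\label{l:bij}
Under the hypotheses of Theorem \ref{t:main}, the map
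$\psi_i:\Gamma_{ij}\to A$ is bijective for all $i\ne j$.
\end{lemma}

\begin{proof}
We may take $(i,j)=(1,2)$. By Theorem \ref{t:surj} and \eqref{e:conj},
conjugation by a suitable element of $G^0$ adds any given $v\in A$ to
$\psi_1(\gamma)$: take $g$ with $\phi(g)=v(e_2-e_3)$. This proves surjectivity.
For injectivity we make two observations.

(a) {\em If $g\in G$ fixes $k$ and $\psi_k(g)=0$, then $g\in N_k$.} Since $R$
and $L$ are connected, intersection numbers identify $H_2(X,Y)$ with $\Z^2$. The
exact sequence $H_2(X)\to H_2(X,Y)\to H_1(Y)\to0$ shows that $\mathrm{lk}$ is an
isomorphism. As $\pi_1(Y)$ is abelian, the lift at $p_k$ of a loop representing
$g$ bounds a disc in $Y$. Making this disc transverse to $f^{-1}(D)$, we write the
lift as a product of meridians of $f^{-1}(D)\cap Y$ and their inverses. Since $f$
is a local diffeomorphism on $Y$, these meridians project to geometric
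generators fixing $k$.

(b) {\em The set $\Gamma$ is a single conjugacy class, and each
$\gamma\in\Gamma$ commutes with an element $z$ such that $\theta(z)=1$ and
$\psi_k(z)=\nu$ for all $k$.} The first statement holds because $R$, and hence
the smooth part of $D$, is connected. Near a point where $D$ crosses the line at
infinity, a meridian of $D$ commutes with a meridian $z$ of that line. All lifts
of $z$ are meridians of $L$, and conjugating gives the second statement.

Let $\gamma,\gamma'\in\Gamma_{12}$ satisfy $\psi_1(\gamma)=\psi_1(\gamma')$, and
write $\gamma'=\gamma^g$. Replacing $g$ by $\gamma g$ if necessary, we can assume
that $g$ fixes $1$ and $2$. The elements $\gamma^2$ and $z$ commute with $\gamma$
and have trivial monodromy, and $\psi_1$ sends them to the generators $\mu,\nu$
of $A$. Multiplying $g$ on the left by powers of them, we can also assume that
$\psi_1(g)=0$. Then $\psi_2(g)=0$ by \eqref{e:conj}. So $g\in N_1\cap N_2$ by
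(a), and $\gamma'=\gamma$ by Lemma \ref{l:key}.
\end{proof}

\begin{definition}
Given an abelian group $A$ and $\mu\in A$, let $U_n(A,\mu)$ be the group with
generators $t_{ij}(u)$, for $1\le i\ne j\le n$ and $u\in A$, and relations
\begin{equation}\label{e:U}
t_{ij}(u)=t_{ji}(\mu-u),\qquad
t_{ij}(u)^g=t_{ig,jg}\big(u-\psi_i(g)+\psi_j(g)\big).
\end{equation}
Here $g$ runs over the generators, and for $g=t_{kl}(v)$ the values of $\theta$
and of the $\psi_i$ are those of $\tau_{kl}(v)$.
\end{definition}

The assignment $t_{ij}(u)\mapsto\tau_{ij}(u)$ defines a homomorphism to
$A\wr S_n$. So $\theta$ and $\psi_i$ are defined on the whole group, and
\eqref{e:U} holds for every element $g$. There is also a homomorphism $\delta$ to
$\Z$ sending each generator to $1$.

\begin{proposition}\label{p:pres}
Under the hypotheses of Theorem \ref{t:main}, there is an isomorphism
$G\simeq U_n(A,\mu)$ which preserves $\theta$, $\delta$ and the $\psi_i$, and
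takes $\Gamma$ onto the set of generators $t_{ij}(u)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:bij}, there is a unique element of $\Gamma$ over each
$\tau_{ij}(u)$. By \eqref{e:conj} and uniqueness these elements satisfy
\eqref{e:U}, which gives a homomorphism $U_n(A,\mu)\to G$. Lemma \ref{l:extend}
provides its inverse.
\end{proof}

\section{The groups $U_n(A,\mu)$ and property $(*)$}

In this section $n\ge4$, and $A$ is any abelian group generated by two elements
$\mu,\nu$. We write $U=U_n(A,\mu)$, $U^0=\Ker(\theta,\delta)$, and
$\phi=(\psi_1,\dots,\psi_n)$. The elements
$$h_{ij}(u)=t_{ij}(u)\,t_{ij}(0)^{-1}\in U^0$$
satisfy $\phi(h_{ij}(u))=u(e_i-e_j)$. By \eqref{e:U}, for every $g\in U$ we have
\begin{equation}\label{e:h}
h_{ij}(u)^g=h_{ig,jg}(u+v)\,h_{ig,jg}(v)^{-1},\qquad
\text{where }v=\psi_j(g)-\psi_i(g).
\end{equation}

\begin{lemma}\label{l:ab}
The $h_{ij}(u)$ generate $U^0$, and $\phi$ induces an isomorphism
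$\Ab U^0\simeq A\otimes\Rn$.
\end{lemma}

\begin{proof}
The subgroup $H$ generated by the $h_{ij}(u)$ is normal by \eqref{e:h}. In $U/H$
the generator $t_{ij}(u)$ depends only on the transposition $(ij)$, and
conjugation acts on these generators through $\theta$. Their squares are
therefore central. Being conjugate, the squares all equal one element $s$. Modulo
$s$, the $t_{i,i+1}(0)$ generate and satisfy the Coxeter relations of $S_n$. So
the kernel of $\theta$ on $U/H$ is generated by $s$. Since $\delta(s)=2$, we get
$H=U^0$.

We now compute in $\Ab U^0$, with $i,j,k$ distinct. Taking $g=h_{jk}(v)$ in
\eqref{e:h} shows that $h_{ij}(u+v)=h_{ij}(u)h_{ij}(v)$. Hence \eqref{e:h}
becomes $h_{ij}(u)^g=h_{ig,jg}(u)$ for all $g\in U$. For $t=t_{jk}(0)$ and
$h=h_{ij}(u)$ we have $t^h=t_{jk}(u)$ in $U$, so that
$$h_{jk}(u)=h^{-1}\cdot tht^{-1}=h_{ij}(u)^{-1}h_{ik}(u).$$
Exchanging $j$ and $k$ gives $h_{kj}(u)=h_{jk}(u)^{-1}$. It follows that the
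homomorphism $A^{n-1}\to\Ab U^0$ sending $(u_i)$ to $\prod_{i<n}h_{in}(u_i)$ is
onto. Its composition with $\phi$ is an isomorphism onto $A\otimes\Rn$, and the
result follows.
\end{proof}

\begin{lemma}\label{l:comm}
We have $[U^0,U^0]\simeq(\Z_2)^r$, where $r$ is the number of homomorphisms
$\chi:A\to\Z_2$ with $\chi(\mu)=1$.
\end{lemma}

\begin{proof}
By \eqref{e:U}, an element of $\Ker\theta$ on which $\phi$ vanishes is central in
$U$. So the commutator of two elements of $\Ker\theta$ is central, and depends
bimultiplicatively on their images under $\phi$. Define the bimultiplicative
symbol $\{u,v\}=[h_{12}(u),h_{23}(v)]$, and abbreviate $h_{12}$ to $h$. For
$g\in\Ker\theta$ and $v=\psi_2(g)-\psi_1(g)$, formula \eqref{e:h} gives
\begin{equation}\label{e:sym}
[h(u),g]=h(u)^{-1}h(u+v)h(v)^{-1}=\{u,v\}.
\end{equation}
Conjugation does not change a central element, so more generally
$[h_{ij}(u),g]=\{u,\psi_j(g)-\psi_i(g)\}$. Thus the symbols generate
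$C=[U^0,U^0]$.

Let $t=t_{12}(0)$; we compute $t_{12}(u)^2$ in two ways. By \eqref{e:U} we have
$t\,t_{12}(u)\,t^{-1}=t_{21}(u+\mu)=t_{12}(-u)$, so $t\,h(u)\,t^{-1}=h(-u)$. By
\eqref{e:sym} we have $h(u)h(-u)=\{-u,u\}^{-1}=\{u,u\}$. Hence
$$t_{12}(u)^2=h(u)\,t\,h(u)\,t=\{u,u\}\,t^2.$$
On the other hand $t_{12}(u)=t^{h_{23}(u)}$ and $\phi(t^2)=\mu(e_1+e_2)$, so
$$t_{12}(u)^2=t^2\,[h_{23}(u),t^2]^{-1}=\{u,\mu\}\,t^2.$$
Therefore $\{u,u\}=\{u,\mu\}$. Applying this to $u+v$ gives
$\{u,v\}\{v,u\}=1$. So $C$ is generated by $\{\mu,\mu\}$ and
$\{\nu,\nu\}=\{\nu,\mu\}$, both of order at most $2$, and the symbol factors
through $A/2A$. If $r=0$, then $\mu\in2A$ and $C$ is trivial. If $r=1$, then
$\mu$ generates $A/2A$, and $\{\mu,\mu\}$ generates $C$. If $r=2$, then
$\mu,\nu$ form a basis of $A/2A$. In all cases $|C|\le2^r$.

For the opposite inequality, consider the real Clifford algebra on anticommuting
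generators $\xi_1,\dots,\xi_n$ of square $1$. Given $\chi$ with $\chi(\mu)=1$, put
$$\rho_\chi(t_{ij}(u))=\frac{1+(-1)^{\chi(u)}\xi_i\xi_j}{\sqrt2}.$$
This unit is unchanged when $(i,j,u)$ is replaced by $(j,i,\mu-u)$. Conjugation by
it sends $\xi_i$ to $(-1)^{\chi(u)}\xi_j$ and $\xi_j$ to
$(-1)^{\chi(\mu-u)}\xi_i$, and fixes the other $\xi_k$. Hence the relations
\eqref{e:U} hold, and $\rho_\chi$ is a homomorphism on $U$. It sends $h_{ij}(u)$
to $1$ if $\chi(u)=0$, and to $-\xi_i\xi_j$ if $\chi(u)=1$. Since $\xi_1\xi_2$ and
$\xi_2\xi_3$ anticommute,
$$\rho_\chi(\{u,v\})=(-1)^{\chi(u)\chi(v)}.$$
Evaluating on $\{\mu,\mu\}$ and $\{\nu,\nu\}$, we see that the $\rho_\chi$
together map $C$ onto $\{\pm1\}^r$. They therefore give an isomorphism
$C\simeq\{\pm1\}^r$.
\end{proof}

Let $X_1,\dots,X_{n-1}$ be the standard generators of the braid group $B_n$; their
conjugates are the {\em half-twists}. Moishezon's group $\tilde{B}_n$ is the
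quotient of $B_n$ by the relation that $X_2$ commutes with $X_2^{X_1X_3}$. The
induced permutation and the degree define a homomorphism
$(\sigma,\delta):\tilde{B}_n\to S_n\times\Z$.

\begin{definition}[\cite{ADKY}]\label{d:star}
Let $\tilde{B}_n^{(2)}$ be the fibered product of two copies of $\tilde{B}_n$
over $S_n\times\Z$. The group $G$ has {\em property $(*)$} if there is a
surjective homomorphism $\tilde{B}_n^{(2)}\to G$ under which each
$\gamma\in\Gamma$ is the image of a pair of half-twists $(x,y)$ with
$\sigma(x)=\sigma(y)=\theta(\gamma)$.
\end{definition}

\begin{lemma}\label{l:star}
There is a surjective homomorphism $\tilde{B}_n^{(2)}\to U$ under which each
$t_{ij}(u)$ is the image of a pair of half-twists with permutation $(ij)$.
\end{lemma}

\begin{proof}
Let $V=U_n(\Z,1)$. By \eqref{e:U}, generators of $V$ over disjoint transpositions
commute, and the $t_{i,i+1}(0)$ satisfy the braid relations. The permutations of
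$X_2$ and $X_2^{X_1X_3}$ are $(23)$ and $(14)$, which are disjoint. So
$X_i\mapsto t_{i,i+1}(0)$ defines a homomorphism $\tilde{B}_n\to V$ over
$S_n\times\Z$. It sends the conjugate of $X_1$ by $X_2^{2m}$ to $t_{12}(m)$.
Conjugating further, we see that every $t_{ij}(m)$ is the image of a half-twist.

Let $V^{(2)}$ be the fibered product of two copies of $V$ over $S_n\times\Z$, and
let $E=U_n(\Z^2,(1,1))$. The two projections $\Z^2\to\Z$ define a homomorphism
$E\to V^{(2)}$, and we claim that it is an isomorphism. Both groups have the same
image in $S_n\times\Z$, so it suffices to consider $E^0\to V^0\times V^0$. This
map is bijective on abelianizations by Lemma \ref{l:ab}. It is bijective on
commutator subgroups by the last step in the proof of Lemma \ref{l:comm}, because
the two characters of $\Z^2$ with $\chi(1,1)=1$ are the two projections reduced
mod $2$. This proves the claim.

Finally, the surjection $\Z^2\to A$ given by $(1,0)\mapsto\nu$ and
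$(0,1)\mapsto\mu-\nu$ induces a homomorphism $E\to U$ which takes generators onto
generators. The composition $\tilde{B}_n^{(2)}\to V^{(2)}\simeq E\to U$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Combine Proposition \ref{p:pres} with Lemmas \ref{l:ab}, \ref{l:comm} and
\ref{l:star}. It remains only to identify $r$. A character of $A=\Z^2/\Lambda$
with $\chi(\mu)=1$ and $\chi(\nu)=c$ exists if and only if the class
$[R]+c[L]=K_X+(3+c)[L]$ is even. For $c=1$ this means that $K_X$ is even, and for
$c=0$ that $K_X+[L]$ is even.
\end{proof}

\section{Examples}

To check the hypotheses of Theorem \ref{t:main} we use the following special case
of \cite[Proposition 3.27]{N}.

\begin{theorem}[Nori]\label{t:nori}
Let $Z$ be a normal crossing curve in a simply connected smooth complex projective
surface $S$. If every irreducible component of $Z$ is smooth and has positive
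self-intersection, then $\pi_1(S-Z)$ is abelian.
\end{theorem}

\begin{corollary}\label{c:proj}
The conclusions of Theorem \ref{t:main} hold for every holomorphic generic covering
of degree $n\ge4$ with ample ramification curve, defined on a simply connected
projective surface. In particular they hold for the generic projections given by
$\mathcal{L}^{\otimes k}$, for $\mathcal{L}$ ample and $k$ large.
\end{corollary}

\begin{proof}
The curves $R$ and $L$ are smooth and ample, hence connected, and they are
transverse. So Theorem \ref{t:nori} applies to $R\cup L$. The class
$K_X+3k\,c_1(\mathcal{L})$ is ample for large $k$.
\end{proof}

Since $X$ is spin exactly when $K_X$ is even, this establishes Conjectures 1.6 and
5.8 of \cite{ADKY} for projective surfaces. We have not verified the hypotheses of
Theorem \ref{t:main} for the maps $f_k$ on an arbitrary simply connected symplectic
manifold.

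For instance, for $\CP^2$ with $O(k)$, $k\ge2$, we have
$A=\Z^2/\langle(k,3k-3)\rangle$, and $r$ is $1$ or $0$ according as $k$ is odd or
even. For $\CP^1\times\CP^1$ with $O(p,q)$, $pq\ge2$, we have
$A\simeq\Z^2/\langle(p,2),(q,2)\rangle$, and $r$ is $2$ if $p$ and $q$ are even and
$1$ otherwise. These answers agree with Moishezon's in the ranges $k\ge3$ and
$p,q\ge2$ covered by \cite[Theorems 4.1 and 4.2]{ADKY}.

\begin{remark}
For bidegree $(1,q)$ with $q\ge2$ we obtain $A\simeq\Z_{2q-2}$, which conflicts with
the side remark in \cite[\S 4]{ADKY} that $\pi_1(\C^2-D)\simeq B_{2q}$ in this case.
That identification needs correcting. The loop around infinity is a central element
of degree $\deg D=4q-2$, and $B_{2q}$ has no such element. The group computed by
Zariski \cite{Z} is $\pi_1(\CP^2-D)$, and it is the braid group of the sphere.
\end{remark}

\section{Double covers of $\CP^1\times\CP^1$}

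We first recall which maps are meant in Theorem \ref{t:double}
\cite[\S 7.1]{ADKY}. Write $X=X_{a,b}$, and let $\pi:X\to\CP^1\times\CP^1$ be the
double cover. Let $C$ be its branch curve and $\tilde{C}\subset X$ its ramification
curve. Let $g:\CP^1\times\CP^1\to\CP^2$ be a generic map of bidegree $(p,q)$, whose
ramification curve $R_g$ is smooth and transverse to $C$. The map $f^0=g\circ\pi$
is ramified along the nodal curve $R^0=\tilde{C}\cup\pi^{-1}(R_g)$.

The generic covering $f$ is a small perturbation of $f^0$. At each node of $R^0$,
the local model $(-x^2+y,-y^2)$ is replaced up to isotopy by
$(-x^2+y,-y^2+\epsilon x)$, so that the node $xy=0$ becomes the annulus
$4xy=\epsilon$. Elsewhere the perturbation serves to put the branch curve in general
position, and it moves the ramification curve only by a small isotopy. Likewise $L$
is a small deformation of the preimage $L^0$ under $f^0$ of a generic line. The same
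description applies to a generic holomorphic perturbation, when there is one.

\begin{lemma}\label{l:hyp}
The surface $X$ is simply connected, the curves $R$ and $L$ are connected, and
$\pi_1(X-R-L)$ is abelian.
\end{lemma}

\begin{proof}
By Theorem \ref{t:nori}, $\pi_1(\CP^1\times\CP^1-C)$ is abelian, so it is generated
by a meridian of $C$. Its index $2$ subgroup $\pi_1(X-\tilde{C})$ is generated by the
square of this element, which is a meridian of $\tilde{C}$. Hence $\pi_1(X)=1$.

The curves $\tilde{C}$, $\pi^{-1}(R_g)$ and $L^0$ are smooth and ample, and their
union has normal crossings. So $R$ and $L$ are connected, and $\pi_1(X-R^0-L^0)$ is
abelian by Theorem \ref{t:nori}. Removing small open balls around the nodes of $R^0$
does not change this group. Up to isotopy, $X-R-L$ is obtained by gluing back in each
ball minus the annulus $4xy=\epsilon$. The fundamental group of such a piece is
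generated by a meridian lying on the boundary sphere. By Van Kampen's theorem,
$\pi_1(X-R-L)$ is a quotient of $\pi_1(X-R^0-L^0)$.
\end{proof}

Let $F_1,F_2\in H^2(X,\Z)$ be the pullbacks of the classes of $O(1,0)$ and $O(0,1)$.

\begin{lemma}\label{l:onto}
The map $H_2(X,\Z)\to\Z^2$ sending $\alpha$ to $(\alpha\cdot F_1,\alpha\cdot F_2)$ is
onto.
\end{lemma}

\begin{proof}
Smooth curves of bidegree $(2a,2b)$ form a connected family, so we are free to choose
$C$. Use coordinates $(x_0:x_1)$ and $(y_0:y_1)$, and take the equation
$s(x)^2y_0^{2b}+y_1P(x,y)=0$, where $s$ is a non-zero form of degree $a$ and $P$ is
generic of bidegree $(2a,2b-1)$. This curve is smooth by Bertini's theorem away from
the points where $y_1=s=0$. It is smooth at those points because $P$ does not vanish
there. The preimage in $X$ of the line $y_1=0$ has the equation $w^2=s(x)^2$, so it
splits into two curves, each of which maps isomorphically to the line. Either one
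realizes $(1,0)$. By symmetry $(0,1)$ is realized too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:double}]
By Lemma \ref{l:hyp}, Theorem \ref{t:main} applies to $f$, whose degree is $n=4pq$.
In particular $G$ has property $(*)$. We have
$$[L]=pF_1+qF_2,\qquad K_X=(a-2)F_1+(b-2)F_2.$$
By Lemma \ref{l:onto}, $\Lambda$ is generated by $(p,3p+a-2)$ and $(q,3q+b-2)$. The
automorphism $(x,y)\mapsto(x,y-3x)$ of $\Z^2$ takes these to $(p,a-2)$ and $(q,b-2)$,
which gives the formula for $\Ab G^0$.

Again by Lemma \ref{l:onto}, $K_X$ is even if and only if $a$ and $b$ are even, and
$K_X+[L]$ is even if and only if $a+p$ and $b+q$ are even. So $r=2$ when $a,b,p,q$ are
all even, $r=0$ when both conditions fail, and $r=1$ otherwise. This is the stated
description of $[G^0,G^0]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Auroux, {\it Symplectic $4$-manifolds as branched coverings of
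$\CP^2$}, Invent. Math. {\bf 139} (2000), 551--602.

\bibitem{ADKY} D. Auroux, S.\,K. Donaldson, L. Katzarkov, M. Yotov, {\it Fundamental
groups of complements of plane curves and symplectic invariants}, Topology {\bf 43}
(2004), 1285--1318. Numbering follows arXiv:math/0203183.

\bibitem{AK} D. Auroux, L. Katzarkov, {\it Branched coverings of $\CP^2$ and
invariants of symplectic $4$-manifolds}, Invent. Math. {\bf 142} (2000), 631--673.

\bibitem{J} D. Joyce, {\it A classifying invariant of knots, the knot quandle},
J. Pure Appl. Algebra {\bf 23} (1982), 37--65.

\bibitem{K} Vik.\,S. Kulikov, {\it Alexander polynomials of plane algebraic curves},
Russian Acad. Sci. Izv. Math. {\bf 42} (1994), 67--89.

\bibitem{L} C. Liedtke, {\it Fundamental groups of Galois closures of generic
projections}, Trans. Amer. Math. Soc. {\bf 362} (2010), 2167--2188;
arXiv:math/0505406.

\bibitem{Mi} J. Milnor, {\it Introduction to algebraic $K$-theory}, Ann. of Math.
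Studies {\bf 72}, Princeton University Press, 1971.

\bibitem{M} B. Moishezon, {\it On cuspidal branch curves}, J. Algebraic Geom. {\bf 2}
(1993), 309--384.

\bibitem{N} M.\,V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci.
\'Ecole Norm. Sup. (4) {\bf 16} (1983), 305--344.

\bibitem{RTV} L. Rowen, M. Teicher, U. Vishne, {\it Coxeter covers of the symmetric
groups}, J. Group Theory {\bf 8} (2005), 139--169; arXiv:math/0405185.

\bibitem{VK} E.\,R. van Kampen, {\it On the fundamental group of an algebraic curve},
Amer. J. Math. {\bf 55} (1933), 255--260.

\bibitem{Z} O. Zariski, {\it On the Poincar\'e group of rational plane curves},
Amer. J. Math. {\bf 58} (1936), 607--619.

\end{thebibliography}

\end{document}
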